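\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coh}{\operatorname{H}}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\title[The reduction to periodic objects]
{Support varieties for finite tensor categories: a short proof of the reduction to periodic objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
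\subjclass[2020]{16E40, 16T05, 18M05, 18M15}
\keywords{finite tensor categories; support varieties; periodic objects}

\begin{abstract}
Bergh, Plavnik and Witherspoon proved that over a braided finite tensor category with finitely generated cohomology, the product formula for support varieties can be tested on indecomposable periodic objects. We give a short proof, in which we choose an object with minimal support variety and show by a dimension count that it is periodic. The proof covers exact module categories over any field, and shows that the braiding is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a finite tensor category $\C$ acts on the self-extensions of every object $X$, and the annihilator of this action cuts out the support variety $V(X)$. The same construction applies to the objects of an exact module category $(\M,\ast)$ over $\C$. When cohomology is finitely generated, as Etingof and Ostrik conjectured it always is \cite{EO}, these varieties share many features with those of modules over a finite group; see \cite{BPW1,BKSS}.

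Is the variety of a product determined by the varieties of its factors, through the formula
$$V(X \ast M) = V(X) \cap V(M)\,?$$
This is the \emph{module product property}, called the \emph{tensor product property} when $\M=\C$. It is true for representations of finite group schemes \cite{FP}, but false for some other finite tensor categories \cite{BW,BPW3}. The main theorem of Bergh, Plavnik and Witherspoon \cite[Theorem 3.5]{BPW2} says that if $\C$ is braided and has finitely generated cohomology, then it suffices to verify the formula for indecomposable periodic $X$ and $M$. Their proof is an induction on the sum of the two complexities. Each step realizes the irreducible components of a variety by objects, and then uses chains of graded prime ideals to lower the dimension of a component while retaining a prescribed point. It draws on the theory of \cite{BPW1}, including the equality of complexity and dimension and the formula for the variety of a product with one of Carlson's objects $L_\zeta$.

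We prove this theorem directly from the definitions, and without the braiding (Theorem~\ref{thm:main}). There is one main step, Proposition~\ref{prop:periodic}. Fix a point in the variety of $FM$, where $F$ is an exact functor preserving projectives. Among the objects $N$ built from $M$ for which $V(FN)$ contains this point, take an indecomposable one with $V(N)$ minimal. A dimension count shows that $N$ is periodic. It follows that each side of the product formula is the union of its values on the same pairs of periodic objects, which proves the theorem. We use no irreducible components, no chains of primes, and no comparison of complexity with dimension. Nor do we need to know beforehand that $V(X\ast M) \subseteq V(X) \cap V(M)$, which is where the braiding enters in \cite{BPW2}. We are not aware of an earlier proof in the non-braided case. Afterwards, in Theorem~\ref{thm:projective}, we also recover the projectivity test of \cite[Theorem 3.6]{BPW2}, without using the connectedness theorem for varieties.

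The tools are classical. The objects $N_\zeta$ below are a form of Carlson's construction \cite{Carlson}, or of the Koszul objects of \cite{HPS,BIK,BKSS}, and Lemma~\ref{lem:cone} is a version of the usual computation of their supports. Obtaining periodicity from a single cohomology class goes back to Eisenbud \cite{Eisenbud}. Erdmann, Holloway, Snashall, Solberg and Taillefer \cite{EHSST} construct periodic modules inside the variety of a given module over a selfinjective algebra. Recently, Aguilar, Allred, Magland and Martin \cite[Theorem 4.24]{AAMM} passed from periodic to arbitrary objects in the symmetric category $\mathrm{Ver}_8^+$, with the help of periodic modules attached to points. What we add is the minimality argument for an arbitrary functor $F$, which deals with both variables and both inclusions in one statement.

\section{Preliminaries}\label{sec:prelim}

This section contains the definitions and some standard consequences of them. Our terminology is that of \cite{EGNO} and \cite{BPW2}.

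\begin{notation}
Throughout, $k$ is an arbitrary field and $(\C,\otimes,\unit)$ is a finite tensor $k$-category. A \emph{module category} means an exact left $\C$-module category $(\M,\ast)$ with finitely many simple objects up to isomorphism; one example is $\C$ itself. Indecomposable objects are nonzero.
\end{notation}

As an abelian category, $\M$ is equivalent to the category of finite dimensional modules over a finite dimensional algebra, and its projective objects are injective \cite[Sections 1.8 and 7.6]{EGNO}. For $X \in \C$ and $M \in \M$, the functors
$$- \ast M \colon \C \to \M \qquad \text{and} \qquad X \ast - \colon \M \to \M$$
are $k$-linear and exact, and they preserve projectives. For the first this is part of the definition. For the second it holds because the duals of $X$ provide adjoints on both sides, again of the same form \cite[Proposition 7.1.6]{EGNO}.

Let $P_\bullet$ be the minimal projective resolution of $M$, with syzygies $\Omega^nM$. The object $M$ is \emph{periodic} if $M \simeq \Omega^nM$ for some $n \ge 1$. Its \emph{complexity} is the least integer $c \ge 0$ for which the length of $P_n$ is $O(n^{c-1})$. Clearly, a nonzero periodic object has complexity one.

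Put $\Coh^*(\C) = \Ext^*(\unit,\unit)$. Applying $-\ast M$ to extensions defines a homomorphism of graded $k$-algebras $\varphi_M \colon \Coh^*(\C) \to \Ext^*(M,M)$. For $\zeta \in \Coh^d(\C)$ and $f \in \Ext^n(M,U)$, the Yoneda products satisfy
$$\varphi_U(\zeta) \circ f = (-1)^{dn} f \circ \varphi_M(\zeta).$$
This is the bifunctoriality of $\ast$ on the bounded derived categories, with the Koszul sign; see \cite[Section 2]{BKSS}. Let $R$ be $\Coh^*(\C)$ if $k$ has characteristic two, and its even part otherwise. Then $R$ is commutative, every $\Ext^*(M,U)$ is an $R$-module, and the Yoneda product is $R$-bilinear. Since $\unit$ is simple, $R_0$ is a finite field extension of $k$, and $\m_0 = R_{>0}$ is a maximal ideal. We write $Z(I)$ for the set of maximal ideals of $R$ that contain a given ideal or element $I$.

\begin{definition}
(1) The \emph{support variety} of $M \in \M$ is $V(M) = \{\m_0\} \cup Z(I(M))$, where $I(M) = R \cap \Ker \varphi_M$ is the annihilator of $\Ext^*(M,M)$ in $R$.

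(2) The category $\C$ satisfies \textbf{Fg} if $\Coh^*(\C)$ is a finitely generated algebra, over which $\Ext^*(X,X)$ is a finitely generated module for each $X \in \C$.
\end{definition}

\emph{We assume from now on that $\C$ satisfies} \textbf{Fg}. Then $R$ is a finitely generated $k$-algebra, and $\Coh^*(\C)$ is a finitely generated $R$-module.

\begin{remark}\label{rem:fg}
(1) The $R$-module $\Ext^*(M,U)$ is finitely generated for all $M,U \in \M$ \cite[Proposition 3.5]{NP}. Indeed, the left exact functor $\Hom(-\ast M,U)$ is represented by an object $T \in \C$, the internal Hom. Evaluating on a projective resolution of $\unit$ gives an $R$-linear isomorphism $\Ext^*(M,U) \simeq \Ext^*(\unit,T)$, and the latter module is a summand of $\Ext^*(\unit \oplus T, \unit \oplus T)$.

(2) From commutative algebra we use Nakayama's lemma, the Nullstellensatz, and graded Noether normalization \cite[Theorem 1.5.17]{BH}. The last says that a finitely generated commutative graded algebra $A = \bigoplus_{n \ge 0} A_n$ over a field $A_0$ is a finitely generated module over a polynomial subalgebra $A_0[\theta_1, \dots, \theta_c]$, with the $\theta_i$ homogeneous of positive degree. If the dimensions of the $A_n$ are bounded, then necessarily $c \le 1$.
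\end{remark}

For a maximal ideal $\m$ of $R$, we denote the localization $\Ext^*(M,U)_\m$ by $E_\m(M,U)$. It is a right module over the ring $E_\m(M) = E_\m(M,M)$. Let $0 \to L' \to L \to L'' \to 0$ be an exact sequence with class $\varepsilon \in \Ext^1(L'',L')$. Summing its long exact sequence over all degrees and localizing, we obtain an exact sequence which repeats after three terms:
\begin{equation}\label{eq:les}
\cdots \to E_\m(L,U) \to E_\m(L',U) \xrightarrow{\,-\circ\varepsilon\,} E_\m(L'',U) \to E_\m(L,U) \to \cdots
\end{equation}
We call a class of objects \emph{thick} if it contains the projectives, is closed under direct summands, and contains all three terms of a short exact sequence whenever it contains two of them.

\begin{lemma}\label{lem:basic}
Let $M \in \M$, and let $\m \neq \m_0$ be a maximal ideal of $R$.

\emph{(1)} We have $\m \notin V(M)$ if and only if $E_\m(M)=0$, if and only if $E_\m(M,U)=0$ for all $U \in \M$.

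\emph{(2)} The objects whose varieties do not contain $\m$ form a thick class.

\noindent Moreover, an object of $\M$ is projective if and only if its variety is $\{\m_0\}$.
\end{lemma}

\begin{proof}
Each condition in (1) says that the identity of $M$ is annihilated by an element of $R \setminus \m$. If $M$ is projective, then $\m_0 \subseteq I(M)$, and so $V(M) = \{\m_0\}$. Now (2) follows from (1) and \eqref{eq:les}.

Finally, suppose that $V(M) = \{\m_0\}$. By the Nullstellensatz, $I(M)$ contains a power of $\m_0$. Hence for each simple object $S$, the finitely generated $R$-module $\Ext^*(M,S)$ is finite dimensional. The minimal projective resolution of $M$ is therefore finite, and it splits because projectives are injective.
\end{proof}

\section{The module product property}\label{sec:main}

We first determine the variety of the object that carries a given self-extension.

\begin{lemma}\label{lem:cone}
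Suppose that $d \ge 1$, and that $\alpha \in \Ext^d(N,N)$ is the class of an exact sequence
\begin{equation}\label{eq:extension}
0 \to N \to K \to P_{d-2} \to \cdots \to P_0 \to N \to 0
\end{equation}
in $\M$ with all $P_i$ projective. Then a maximal ideal $\m \neq \m_0$ lies in $V(K)$ if and only if $\alpha$ is not invertible in $E_\m(N)$.
\end{lemma}

\begin{proof}
Cut the sequence into short exact sequences, so that $\alpha = \varepsilon_1 \circ \cdots \circ \varepsilon_d$, where $\varepsilon_1$ has middle term $K$ and the others have projective middle terms. By \eqref{eq:les}, the maps $-\circ \varepsilon_i$ with $i \ge 2$ are bijective, whereas $- \circ \varepsilon_1$ is bijective exactly when $E_\m(K,U)=0$. Thus $\m \notin V(K)$ if and only if $-\circ\alpha$ is bijective on $E_\m(N,U)$ for every $U$. This holds if $\alpha$ is invertible in $E_\m(N)$, and taking $U=N$ gives the converse.
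\end{proof}

Every class $\alpha$ of degree $d \ge 1$ has a representative \eqref{eq:extension}: push out the minimal projective resolution of $N$ along a cocycle $\Omega^dN \to N$. When $\alpha = \varphi_N(\zeta)$ with $\zeta \in R_d$, we write $N_\zeta$ for the resulting object $K$. There is then an exact sequence
\begin{equation}\label{eq:koszul}
0 \to N \to N_\zeta \to \Omega^{d-1}N \to 0.
\end{equation}
The element $\varphi_N(\zeta)$ is invertible in $E_\m(N)$ if this ring is zero, and also if $\zeta \notin \m$. The lemma therefore gives
\begin{equation}\label{eq:cut}
V(N_\zeta) \subseteq V(N) \cap Z(\zeta).
\end{equation}

We come to the main step. Let $\langle M \rangle$ be the smallest thick class containing $M$, and let $\per(M)$ consist of the indecomposable periodic objects in $\langle M \rangle$. An empty union of support varieties is understood to be $\{\m_0\}$.

\begin{proposition}\label{prop:periodic}
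Let $\M$ and $\M'$ be module categories, and $F \colon \M \to \M'$ an exact $k$-linear functor which preserves projectives. \emph{(}It need not respect the actions of $\C$.\emph{)} Then for every $M \in \M$,
$$V(FM) = \bigcup_{N \in \per(M)} V(FN).$$
\end{proposition}

\begin{proof}
Fix a maximal ideal $\m \neq \m_0$. By Lemma~\ref{lem:basic}(2), the objects $N$ with $\m \notin V(FN)$ form a thick class. If this class contains $M$, then it contains $\per(M)$, and this proves the inclusion $\supseteq$.

Now suppose that $\m \in V(FM)$. Among the objects $N \in \langle M \rangle$ with $\m \in V(FN)$, choose one for which $V(N)$ is minimal; this is possible since $R$ is Noetherian. Passing to a suitable summand, we may assume that $N$ is indecomposable. It is not projective, because $FN$ is not. We show that $N$ is periodic.

The $k$-algebra $W = E_\m(FN)/\m E_\m(FN)$ is nonzero by Remark~\ref{rem:fg}(1) and Nakayama's lemma. It is finite dimensional over $R/\m$, and hence over $k$. Consider the $k$-linear map
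$$\psi \colon R \xrightarrow{\ \varphi_N\ } \Ext^*(N,N) \xrightarrow{\ F\ } \Ext^*(FN,FN) \longrightarrow W,$$
and let $J$ be the ideal generated by the homogeneous elements of positive degree in $\Ker\psi$. If $\zeta$ is such an element, then $F(\varphi_N(\zeta))$ vanishes in $W$, and so it is not invertible in $E_\m(FN)$. Lemma~\ref{lem:cone}, applied to the image under $F$ of the sequence \eqref{eq:extension} for $\varphi_N(\zeta)$, shows that $\m \in V(F(N_\zeta))$. Also, $N_\zeta \in \langle M \rangle$ by \eqref{eq:koszul}. The minimality of $V(N)$ and \eqref{eq:cut} now force $V(N) = V(N_\zeta) \subseteq Z(\zeta)$. Consequently
$$V(N) \subseteq Z(J).$$

By the definition of $J$, we have $\dim_k (R/J)_n \le \dim_k W$ for all $n \ge 1$. A graded Noether normalization of $R/J$ thus has at most one variable, so there are $d \ge 1$ and $\theta \in R_d$ such that $R/(J + R\theta)$ is finite dimensional. The ideal $\m_0$ is nilpotent in this graded quotient, and \eqref{eq:cut} gives
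$$V(N_\theta) \subseteq Z(J) \cap Z(\theta) = \{\m_0\}.$$
By Lemma~\ref{lem:basic}, the object $N_\theta$ is projective. The sequence \eqref{eq:koszul} for $\theta$ then shows that $N \simeq \Omega^dN \oplus Q$ with $Q$ projective. As $N$ is indecomposable and not projective, $Q=0$. Thus $N \in \per(M)$, and $\m \in V(FN)$.
\end{proof}

The main theorem follows at once. For braided $\C$, it is \cite[Theorem 3.5]{BPW2}.

\begin{theorem}\label{thm:main}
Let $\C$ be a finite tensor category over a field $k$, satisfying \emph{\textbf{Fg}} and not necessarily braided, and let $\M$ be an exact left $\C$-module category with finitely many simple objects up to isomorphism. The following statements about the formula
$$V(X \ast M) = V(X) \cap V(M) \qquad (X \in \C,\ M \in \M)$$
are equivalent:
\begin{itemize}
\item[(1)] it holds for all $X$ and $M$;
\item[(2)] it holds whenever $X$ and $M$ have complexity one;
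\item[(3)] it holds whenever $X$ and $M$ are indecomposable and periodic.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are immediate. Let $X$ and $M$ be arbitrary, and let $Y$ and $N$ range over $\per(X)$ and $\per(M)$. Proposition~\ref{prop:periodic} for the functors $-\ast M$ and $Y \ast -$ gives
\begin{equation}\label{eq:union}
V(X \ast M) = \bigcup_{Y} V(Y \ast M) = \bigcup_{Y,N} V(Y \ast N).
\end{equation}
For the identity functors of $\C$ and $\M$, it gives
$$V(X) \cap V(M) = \bigcup_{Y,N} \bigl( V(Y) \cap V(N) \bigr).$$
If (3) holds, then the two unions agree term by term, and (1) follows.
\end{proof}

The same construction yields the refinement in \cite[Theorem 3.6]{BPW2}. We state the equivalence of the strongest and the weakest of the conditions listed there.

\begin{theorem}\label{thm:projective}
In the setting of \emph{Theorem~\ref{thm:main}}, suppose that $\C$ is braided. Then the module product property holds if and only if $Y \ast N$ is nonprojective for all indecomposable periodic objects $Y \in \C$ and $N \in \M$ with $V(Y) = V(N)$.
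\end{theorem}

\begin{proof}
A nonzero periodic object is not projective, so the condition is necessary by Lemma~\ref{lem:basic}. Assume conversely that it holds. For all $X \in \C$ and $M \in \M$, the associativity and braiding isomorphisms identify $\varphi_{X \ast M}(\zeta)$ with both $\varphi_X(\zeta) \ast M$ and $X \ast \varphi_M(\zeta)$. Hence $V(X \ast M) \subseteq V(X) \cap V(M)$.

Let $\m \neq \m_0$ belong to $V(X) \cap V(M)$. Carry out the proof of Proposition~\ref{prop:periodic} with $F$ the identity, once for $X$ and once for $M$. Both times $\Ker \psi = \m$, so both times $J$ is the ideal generated by the homogeneous elements of $\m$. We obtain $Y \in \per(X)$ and $N \in \per(M)$ whose varieties are contained in $Z(J)$.

We claim that every nonprojective object $U$ with $V(U) \subseteq Z(J)$ satisfies $V(U) = Z(J)$. If not, then the proper graded ideal $I(U)$ contains a homogeneous element $\theta \notin \m$, necessarily of positive degree. Multiplication by $\theta$ is injective on $R/J$, since $\m$ is prime. As the dimensions of the $(R/J)_n$ are bounded, it is bijective in large degrees. Thus $R/(J+R\theta)$ is finite dimensional, and $V(U) \subseteq Z(J) \cap Z(\theta) = \{\m_0\}$, contradicting Lemma~\ref{lem:basic}.

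The claim gives $V(Y) = Z(J) = V(N)$, and so $Y \ast N$ is not projective. Since $V(Y \ast N) \subseteq V(Y)$, the claim applies to $Y \ast N$ as well. Using \eqref{eq:union}, we conclude that $\m \in Z(J) = V(Y \ast N) \subseteq V(X \ast M)$.
\end{proof}

\end{document}
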